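# The isomorphic classification of all weak $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spaces $L^{p,\infty}(\mu)$ up to Banach space isomorphism, for all $1<p<\infty$ and all measures $\mu$. The complete invariant consists of $p$ and explicit cardinal data of the measure algebra, and it takes different forms for $p<2$ and $p\ge2$. For fixed $p$ we also determine when one such space embeds in another, and show that it then embeds complementably (targets isomorphic to $\mathbb R^n$ or $\ell_\infty$ being excluded). In particular, $\ell^{p,\infty}$ and $\ell^{q,\infty}$ are not isomorphic for $p\ne q$, which answers a question of Leung.

## 1. Introduction

Scalars are real. For $1<p<\infty$, the space $L^{p,\infty}(\mu)$ consists of the measurable functions with
$$\|f\|=\sup_{c>0}c\,\mu\{|f|>c\}^{1/p}<\infty .$$
We write $X\simeq Y$ for isomorphism, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$.

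### Previous results

Leung proved that $\ell^{p,\infty}\simeq L^{p,\infty}[0,1]\simeq L^{p,\infty}[0,\infty)$ in [L1]. In [L2] he classified the purely atomic spaces, and those over countably generated $\sigma$-finite measures, apart from one question: can $\ell^{p,\infty}\simeq\ell^{q,\infty}$ with $p\neq q$? He announced a negative answer when $\min(p,q)\le2$. In [L3] he determined which purely nonatomic weak $L^p$ spaces embed in atomic ones.

Leung and Sabarudin [LS] studied purely nonatomic measures through Maharam's theorem. They obtained several isomorphic invariants, found that the cases $p<2$ and $p\ge2$ differ, and classified the spaces in a special case. These are the strongest results on the problem known to me. For the spaces $L^{p,r}$ with $r<\infty$, see [HS].

### The invariants

Let $\mathbb P_\kappa$ be the usual probability on $\{-1,1\}^\kappa$, where $\kappa$ is $0$ or an infinite cardinal. A set of finite positive measure is *homogeneous of type $\kappa$* if its normalized measure algebra is that of $\mathbb P_\kappa$. Thus atoms have type $0$. By Maharam's theorem [M], every set of finite positive measure contains a homogeneous set, and a non-null subset of a homogeneous set is homogeneous of the same type.

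Given $\mu$, choose a maximal family $(\Omega_i)_{i\in I}$ of homogeneous sets with pairwise null intersections. We call them the *pieces* of $\mu$, and denote their masses by $m_i$ and their types by $\kappa_i$. Every set of finite measure is covered, up to a null set, by countably many pieces. We may therefore replace $\mu$ by $\bigoplus_{i\in I}m_i\mathbb P_{\kappa_i}$ without changing $L^{p,\infty}(\mu)$.

For real $t>0$ and infinite cardinals $\kappa$, define
$$
\begin{aligned}
a_\mu(t)&=\aleph_0+|\{i:\ \kappa_i>0\ \text{ or }\ m_i\le t\}|,\\
b_\mu(\kappa)&=\aleph_0+|\{i:\ \kappa_i\ge\kappa\}|,\\
h_\mu&=\text{the least cardinal of uncountable cofinality that exceeds every }\kappa_i .
\end{aligned}
$$
These do not depend on the choice of pieces. Indeed, a piece of one decomposition overlaps at least one and at most countably many pieces of another, all of its own type.

Call $\mu$ *degenerate* if all its pieces are atoms and $\sup_{n\in\mathbb Z}|\{i:2^n\le m_i<2^{n+1}\}|$ is finite. In that case $L^{p,\infty}(\mu)$ is finite-dimensional or isomorphic to $\ell_\infty$ [L2, Theorem 6].

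**Definition.** Write $\mu\le_p\nu$ if $h_\mu\le h_\nu$ and there are a constant $C\ge1$ and an infinite cardinal $\sigma<h_\nu$, *with $\sigma=\aleph_0$ if $p\ge2$*, such that
$$a_\mu(t)\le a_\nu(Ct)+\sigma\qquad(t>0),\tag{1}$$
$$b_\mu(\kappa)\le b_\nu(\kappa)+\sigma\qquad(\aleph_0\le\kappa\le\sigma),\tag{2}$$
$$b_\mu(\kappa)\le b_\nu(\kappa)\qquad(\kappa>\sigma).\tag{3}$$

### New results

**Theorem A.** *Let $1<p,q<\infty$ and let $\mu,\nu$ be nondegenerate measures. Then $L^{p,\infty}(\mu)\simeq L^{q,\infty}(\nu)$ if and only if $p=q$, $h_\mu=h_\nu$, and the following holds.*

* *If $p\ge2$: $b_\mu=b_\nu$, and there is $C\ge 1$ with $a_\mu(t/C)\le a_\nu(t)\le a_\mu(Ct)$ for all $t>0$.*
* *If $p<2$: there is an infinite cardinal $\sigma<h_\mu$ such that the same relations hold between $a_\mu+\sigma$, $a_\nu+\sigma$, $b_\mu+\sigma$, $b_\nu+\sigma$, and also $b_\mu(\kappa)=b_\nu(\kappa)$ for all $\kappa>\sigma$.*

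*None of these spaces is finite-dimensional or isomorphic to $\ell_\infty$.*

**Theorem B.** *Let $1<p<\infty$, let $\mu$ be any measure, and let $\nu$ be nondegenerate. The following are equivalent:*

* *(i) $L^{p,\infty}(\mu)$ is isomorphic to a subspace of $L^{p,\infty}(\nu)$;*
* *(ii) $L^{p,\infty}(\mu)\prec L^{p,\infty}(\nu)$;*
* *(iii) $\mu\le_p\nu$.*

Here are some consequences.

1. For fixed $p$, two weak $L^p$ spaces over nondegenerate measures that embed in each other are isomorphic.
2. Let $\mu$ be nondegenerate and $\sigma$-finite, and let $\kappa$ be the density character of $L^1(\mu)$. Then $a_\mu\equiv\aleph_0$, $b_\mu\equiv\aleph_0$ and $h_\mu=\kappa^+$. Hence $L^{p,\infty}(\mu)\simeq L^{p,\infty}(\mathbb P_\kappa)$, and $(p,\kappa)$ is a complete invariant for these spaces.
3. For the direct sum of $\lambda\ge1$ copies of $\mathbb P_\kappa$, with $\kappa$ infinite, a complete invariant is $(p,\kappa,\lambda+\aleph_0)$ if $p\ge2$, and $(p,\kappa,\lambda+\kappa)$ if $p<2$.

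For atomic measures, $h_\mu=\aleph_1$ and $b_\mu\equiv\aleph_0$, so Theorem A recovers the classification in [L2] and settles the question left there. The other new feature is that the conditions are necessary and sufficient for *all* measures, whether atomic, nonatomic or mixed. I have not had access to the full text of [LS], and claim no novelty for special cases or individual invariants that occur there.

## 2. Preliminaries

Fix $p$ and put $p'=p/(p-1)$, $W(\mu)=L^{p,\infty}(\mu)$ and $V_\kappa=W(\mathbb P_\kappa)$. The $L^p$ norm is $\|\cdot\|_p$. We use the following standard facts.

**(P1)** The function $\phi_f(c)=c^p\mu\{|f|>c\}$ is additive over disjointly supported functions, and $\|f\|^p=\sup_c\phi_f(c)\le\|f\|_p^p$. Also $\|\max_k|f_k|\|^p\le\sum_k\|f_k\|^p$.

**(P2)** The lattice norm
$$\|f\|_*=\sup_{0<\mu(A)<\infty}\mu(A)^{-1/p'}\int_A|f|\,d\mu$$
satisfies $\|f\|\le\|f\|_*\le p'\|f\|$. In particular $\|\sum f_k\|\le p'\sum\|f_k\|$. In the supremum it suffices to use sets contained in finitely many pieces.

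If $\mu$ is finite and $1<s<p$, the closed balls of $\|\cdot\|_*$ are weakly compact in $L^s(\mu)$. Thus the weak limit along an ultrafilter defines a bounded operator $\ell_\infty(W(\mu))\to W(\mu)$.

**(P3)** An operator that is a contraction for both the $L^1$ norms and the $L^r$ norms, where $p<r\le\infty$, is bounded between the weak $L^p$ spaces. The bound depends only on $p$ and $r$ (real interpolation).

**Lemma 1.** *Let $\mu=\bigoplus m_i\mathbb P_{\kappa_i}$ and $c>0$. Suppose that $\nu$ has disjoint sets $B_i$ such that $cm_i\le\nu(B_i)\le2cm_i$ and each $B_i$ is a finite disjoint union of homogeneous sets of type at least $\kappa_i$. Then $W(\mu)\prec W(\nu)$, with constants depending only on $p$.*

*Proof.* Using the first $\kappa_i$ coordinates on each of these homogeneous sets, embed the measure algebra of $\nu(B_i)\mathbb P_{\kappa_i}$ in that of $B_i$. This gives an embedding of $W(\mu)$ with distortion at most $2^{1/p}$. Restricting to the sets $B_i$ and taking conditional expectations gives a projection onto its range, which is bounded by (P3). ∎

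**Lemma 2.** *If $\mu$ is nondegenerate, then $\ell^{p,\infty}\prec W(\mu)$ and $W(\mu)\simeq W(\mu)\oplus W(\mu)$.*

*Proof.* If there is a nonatomic piece, the first assertion follows from Lemma 1 and the isomorphism $V_{\aleph_0}\simeq\ell^{p,\infty}$ of [L1]. Otherwise some countable set of atoms is nondegenerate, and its weak $L^p$ space is isomorphic to $\ell^{p,\infty}$ by [L2, Theorem 6].

The nonatomic part of $W(\mu)$ is isomorphic to its square, by halving each piece. So is the atomic part if it is infinite-dimensional [L2, Proposition 8]. If the atomic part is finite-dimensional, it is absorbed by a complemented copy of $\ell^{p,\infty}$ in the nonatomic part. ∎

A *$\delta$-sign* is a random variable that equals $1$ and $-1$ with probability $\delta/2$ each, and is $0$ otherwise. The use of independent variables of this kind to build complemented subspaces goes back to Rosenthal [R].

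## 3. The exponent is an invariant

**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be independent $\delta$-signs. For $u,v\in\mathbb R^n$,*
$$\delta\sum_i|u_iv_i|\le4\big(\|u\|_\infty+\sqrt\delta\,\|u\|_2\big)\,\mathbb E\Big|\sum_i\xi_iv_i\Big|.$$

*Proof.* We may assume that $u_i,v_i\ge0$ and that the bracket equals $1$. Let $\Phi=\sin(\sum_j u_j\xi_j)$. Independence and symmetry give
$$\mathbb E\,\xi_i\Phi=\delta\sin u_i\prod_{j\ne i}\big(1-\delta(1-\cos u_j)\big)\ge\frac{\delta u_i}2\Big(1-\frac\delta2\|u\|_2^2\Big)\ge\frac{\delta u_i}4 .$$
Multiply by $v_i$, sum over $i$, and use $|\Phi|\le1$. ∎

**Proposition 4.** *If $1<q<p<\infty$, then $\ell^{q,\infty}\not\prec L^{p,\infty}(\nu)$ for every measure $\nu$.*

*Proof.* Put $E=\ell^{q,\infty}$ and $X=L^{p,\infty}(\nu)$. Suppose that $A:E\to X$ and $B:X\to E$ are bounded and $BA$ is the identity. Implicit constants below do not depend on $n$ or $\delta$. We use Krivine's theorem [LT, 1.f.14]: every bounded operator $T$ between Banach lattices satisfies
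$$\Big\|\Big(\sum|Tz_k|^2\Big)^{1/2}\Big\|\le K_G\|T\|\,\Big\|\Big(\sum|z_k|^2\Big)^{1/2}\Big\|.$$

*Case $q\le2$.* Let $1<s\le2$ with $s<p$. Since $L^{p/s,\infty}$ is normable,
$$\Big\|\Big(\sum_{k\le n}|z_k|^2\Big)^{1/2}\Big\|_E\lesssim\Big\|\Big(\sum_{k\le n}|Az_k|^s\Big)^{1/s}\Big\|_X\lesssim\Big(\sum_{k\le n}\|z_k\|_E^s\Big)^{1/s}.$$
If $q<2$, choose $s>q$ and let $z_k=e_k$ be the unit vectors. This gives $n^{1/q}\lesssim n^{1/s}$, which is false. If $q=2$, choose $s=2$ and let the $z_k$ be the cyclic shifts of $(j^{-1/2})_{j\le n}$. This gives $\sqrt{n\log n}\lesssim\sqrt n$, which is also false.

*Case $q>2$.* For $i\le n$ put $x_i=Ae_i$ and $y_i=B^*e_i^*$. For $0<\delta<1$ let
$$w=\max_i|x_i|+\sqrt\delta\,\Big(\sum_i|x_i|^2\Big)^{1/2}.$$
By (P1) and Krivine's theorem, $\|w\|_X\lesssim n^{1/p}+\sqrt\delta\,n^{1/q}$.

By Kakutani's theorem, identify the order ideal generated by $\sum|x_i|$ with a space $C(K)$. On this ideal the $y_i$ are Radon measures, say $y_i=v_i\,d\pi$ with $\pi\ge0$. For any scalars $\xi_i$,
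$$\int w\Big|\sum\xi_iv_i\Big|\,d\pi=\sup_{g\in C(K),\,|g|\le1}\Big\langle wg,\sum\xi_iy_i\Big\rangle\lesssim\|w\|_X\Big\|\sum\xi_ie_i^*\Big\|_{E^*}.$$
If $\xi_i\in\{-1,0,1\}$, the last norm is $\lesssim(\sum|\xi_i|)^{1/q'}$. Apply Lemma 3 at each point of $K$, integrate, and use Jensen's inequality:
$$\delta n=\delta\sum_i\int x_iv_i\,d\pi\lesssim\big(n^{1/p}+\sqrt\delta\,n^{1/q}\big)(\delta n)^{1/q'}.$$
Hence $\delta^{1/q}\lesssim n^{1/p-1/q}+\delta^{1/2}$. Letting $n\to\infty$ and then $\delta\to0$ contradicts $q>2$. ∎

## 4. Complemented embeddings

This section proves (iii)⇒(ii) in Theorem B. Separation of scales and ultrafilter limits were used in [L1], together with finite-rank conditional expectations. For uncountable $\kappa$, no sequence of finite-rank operators converges pointwise to the identity of $L^1(\mathbb P_\kappa)$. We use hypercontractive operators in their place.

**Proposition 5.** *If $\nu$ is nondegenerate and $\aleph_0\le\kappa<h_\nu$, then $\ell_\infty(V_\kappa)\prec W(\nu)$.*

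*Proof.* Suppose first that $\nu$ has a nonatomic piece. By the definition of $h_\nu$, either some piece has type at least $\kappa$, or $\kappa$ is the supremum of the types and has countable cofinality. In both cases there are infinite cardinals $\theta_1\le\theta_2\le\cdots$ with supremum $\kappa$, and disjoint homogeneous sets $A_n$ of type at least $\theta_n$.

On $\{-1,1\}^\kappa$, let $E_n$ be the conditional expectation onto the first $\theta_n$ coordinates. Let $N_\rho$ be the noise operator, which multiplies each Walsh function of degree $d$ by $\rho^d$. For $0<\rho<1$ it is a contraction on every $L^s$. By the Bonami–Beckner inequality [Bo, Be], it is also a contraction from $L^s$ to $L^r$ whenever $1<s<r<\infty$ and $\rho^2\le(s-1)/(r-1)$.

Put $R_n=E_nN_{n/(n+1)}$. These operators have three properties.

* They are bounded on $V_\kappa$ by a common constant $D$, by (P3).
* Each $R_n$ maps $V_\kappa$ boundedly into some $L^{r_n}$ with $r_n>p$. To see this, take $s<p<r_n$ close to $p$.
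* $R_nf\to f$ in $L^s$ for $f\in V_\kappa$ and $1<s<p$, since Walsh polynomials are dense in $L^s$.

For $\|f\|\le1$ we therefore have
$$\phi_{R_nf}(c)\le\min\{D^p,\ c^p,\ M_nc^{p-r_n}\},$$
with $M_n$ independent of $f$. So there is a compact interval $K_n\subset(0,\infty)$, independent of $f$, outside which $\phi_{R_nf}\le2^{-n}$. Choose $0<\varepsilon_n\le\nu(A_n)$ so that the intervals $\varepsilon_n^{-1/p}K_n$ are disjoint, and let $\omega=\bigoplus_n\varepsilon_n\mathbb P_{\theta_n}$. By Lemma 1, $W(\omega)\prec W(\nu)$.

Choose $k:\mathbb N\to\mathbb N$ with all fibres infinite, and define
$$U\big((f_l)_l\big)=\big(\varepsilon_n^{-1/p}R_nf_{k(n)}\big)_n .$$
If all $\|f_l\|\le1$, then
$$\phi_{U((f_l))}(c)=\sum_n\phi_{R_nf_{k(n)}}(\varepsilon_n^{1/p}c)\le D^p+1.$$
Thus $U:\ell_\infty(V_\kappa)\to W(\omega)$ is bounded.

For $g=(g_n)\in W(\omega)$, the functions $\varepsilon_n^{1/p}g_n$ have quasi-norm at most $\|g\|$ in $V_\kappa$. Let $(Qg)_l$ be their weak limit along a free ultrafilter on $k^{-1}(l)$. Then $Q:W(\omega)\to\ell_\infty(V_\kappa)$ is bounded by (P2), and $QU$ is the identity by the third property above.

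If $\nu$ has only atoms, then $\kappa=\aleph_0$. The case just proved and Lemma 2 give $\ell_\infty(V_{\aleph_0})\prec V_{\aleph_0}\simeq\ell^{p,\infty}\prec W(\nu)$. ∎

The next proof passes from disjoint to independent functions, a classical device; compare [JMST, §8].

**Proposition 6.** *Let $\kappa$ be infinite, and let all pieces of $\mu$ have type at most $\kappa$. Suppose that either $\mu$ has countably many pieces, or $p<2$ and $\mu$ has at most $\kappa$ pieces. Then $W(\mu)\prec\ell_\infty(V_\kappa)$.*

*Proof.* In the first case let $A_n$ be the union of the first $n$ pieces. Restriction maps $W(\mu)$ into $(\sum_nW(A_n))_{\ell_\infty}$. By (P2), taking weak limits on each piece along a fixed free ultrafilter gives a bounded left inverse. By Lemma 1, $W(A_n)\prec V_\kappa$ uniformly in $n$. This proves the first case.

In the second case, Lemma 1 allows us to assume that $\mu=\bigoplus_{i<\kappa}\mathbb P_\kappa$. Write $f=(f_i)_{i<\kappa}$ for functions on this space. Fix $0<\delta\le1$. The probability space $\mathbb P_\kappa$ carries an independent family $\omega_i,\xi_i$ $(i<\kappa)$, where $\omega_i$ has law $\mathbb P_\kappa$ and $\xi_i$ is a $\delta$-sign. For $f$ supported on finitely many pieces, put
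$$S_\delta f=\sum_i\xi_if_i(\omega_i).$$
Then $\|S_\delta f\|_1\le\delta\|f\|_1$ and $\|S_\delta f\|_2=\sqrt\delta\,\|f\|_2$, so $S_\delta$ extends to $L^1+L^2$. Apply (P3) to the measure $\delta\mu$. Since $p<2$, the operators $U_\delta=\delta^{-1/p}S_\delta:W(\mu)\to V_\kappa$ are uniformly bounded.

For $F\in V_\kappa$ define a function $Q_\delta F$ by
$$(Q_\delta F)_i(\omega_i)=\delta^{-1/p'}\,\mathbb E[\xi_iF\mid\omega_i].$$
Then $Q_\delta U_\delta f=f$. This is clear for $f$ supported on finitely many pieces, and follows in general by density in $L^1+L^2$.

Let $A$ be contained in $d$ pieces, and put $g=1_A\operatorname{sgn}Q_\delta F$. The support of $S_\delta g$ has probability at most $\delta\mu(A)$. Moreover $|S_\delta g|\le d$, and $|S_\delta g|\le1$ unless two of the $d$ relevant $\xi_i$ are nonzero. That event has probability at most $d^2\delta^2$. Hence
$$\int_A|Q_\delta F|\,d\mu=\delta^{-1/p'}\,\mathbb E[F\,S_\delta g]\le\|F\|_*\Big(\mu(A)^{1/p'}+(d-1)(d^2\delta)^{1/p'}\Big).\tag{4}$$

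Let $(F_n)\in\ell_\infty(V_\kappa)$. By (4) with $d=1$, the functions $Q_{1/n}F_n$ are bounded in weak $L^p$ on each piece. Let $Q((F_n))$ be their weak limit, taken on each piece along a fixed free ultrafilter. The error term in (4) tends to $0$ for each fixed $d$, so
$$\|Q((F_n))\|_*\le\sup_n\|F_n\|_*.$$
Thus $Q$ is a bounded left inverse of $f\mapsto(U_{1/n}f)_n$. ∎

Rounding the masses of the atoms of $\mu$ up to powers of $2$ affects neither the isomorphism class of $W(\mu)$ nor the relation $\mu\le_p\nu$. For the rest of the proof of Theorem B, **we assume that the atoms of $\mu$ have masses in $2^{\mathbb Z}$.** We denote the pieces of $\nu$ by $(\Delta_j)_{j\in J}$ and their types by $\tau_j$.

**Proof of (iii)⇒(ii).** Take $C$ and $\sigma$ as in (1)–(3). For $i\in I$ let
$$J_i=\begin{cases}\{j:\tau_j\ge\kappa_i\}&\text{if }\kappa_i>0,\\ \{j:\tau_j>0\text{ or }\nu(\Delta_j)\le Cm_i\}&\text{if }\kappa_i=0.\end{cases}$$
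Put $\lambda_i=\aleph_0+|J_i|$. In the two cases this equals $b_\nu(\kappa_i)$ and $a_\nu(Cm_i)$, respectively. For each infinite cardinal $\lambda$,
$$|\{i:\kappa_i\le\sigma,\ \lambda_i\le\lambda\}|\le\lambda+\sigma,\qquad|\{i:\kappa_i>\sigma,\ \lambda_i\le\lambda\}|\le\lambda.\tag{5}$$
To count the nonatomic pieces in either set, apply (2) or (3) at the least type occurring among them. To count the atoms, apply (1) at each of the countably many masses occurring among them.

Let
$$I_0=\{i:\kappa_i\le\sigma,\ \lambda_i\le\sigma\}\cup\{i:\kappa_i>\sigma,\ \lambda_i=\aleph_0\},\qquad I_1=I\setminus I_0,$$
and write $\mu=\mu_0\oplus\mu_1$ accordingly.

*The part $\mu_0$.* By (5), $|I_0|\le\sigma$, and only countably many $i\in I_0$ have $\kappa_i>\sigma$. All the $\kappa_i$ are smaller than $h_\nu$, which has uncountable cofinality. So some $\kappa$ with $\sigma\le\kappa<h_\nu$ bounds all the types in $I_0$. If $p\ge2$, then $I_0$ is countable. In either case, Propositions 5 and 6 give $W(\mu_0)\prec W(\nu)$.

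*The part $\mu_1$.* For $i\in I_1$ the cardinal $\lambda_i$ is uncountable. By (5), each value $\lambda$ is taken at most $\lambda$ times on $I_1$.

Moreover, each value has only finitely many smaller values. Indeed, $b_\nu$ is nonincreasing and so has finite range. The nondecreasing sequence $(a_\nu(C2^k))_{k\in\mathbb Z}$ is eventually constant as $k\to-\infty$. Finally, $b_\nu(\kappa)\le a_\nu(t)$ for all $\kappa$ and $t$.

Order $I_1$ first by the value of $\lambda_i$, and then order each level set in the type of its cardinality. This is a well-ordering in which each $i$ has fewer than $\lambda_i$ predecessors.

We choose disjoint sets $B_i$ recursively, each inside finitely many pieces from $J_i$. At stage $i$, fewer than $\lambda_i$ pieces have been used, so uncountably many pieces from $J_i$ remain. Recall that any uncountable family of positive numbers has infinite sum.

* If $\kappa_i>0$, choose $B_i$ of measure $Cm_i$ inside finitely many of the remaining pieces.
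* If $\kappa_i=0$, each remaining piece contains a set with measure in $(0,Cm_i]$. Let $B_i$ be a finite union of such sets with measure in $[Cm_i,2Cm_i]$.

Lemma 1 gives $W(\mu_1)\prec W(\nu)$. By Lemma 2, $W(\mu)\prec W(\nu)\oplus W(\nu)\simeq W(\nu)$. ∎

## 5. Obstructions to embeddings

We now prove (i)⇒(iii). Fix a linear map $T:W(\mu)\to W(\nu)$ with
$$\|f\|\le\|Tf\|\le K\|f\|.$$
For $S\subset J$, let $P_S$ denote restriction to $\bigcup_{j\in S}\Delta_j$. Every element of $W(\nu)$ is supported on countably many pieces. If $S$ is countable, then
$$\sigma(S):=\aleph_0+\sup_{j\in S}\tau_j<h_\nu,$$
and $\ker P_S$ is the common kernel of at most $\sigma(S)$ bounded functionals, namely the Walsh coefficients on these pieces.

The selection of disjoint images by counting comes from [L2], and the test with coefficients $k^{-1/p}$ in Lemma 9 is adapted from [L3, §4].

### 5.1. The invariant $h$

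**Lemma 7.** $h_\mu\le h_\nu$.

*Proof.* Otherwise some piece of $\mu$ has type $\kappa\ge h_\nu$. After restricting and rescaling, we may regard $T$ as defined on $V_\kappa$. Let $\zeta$ be a bounded symmetric random variable with $\|\zeta\|=1$, and let $(\zeta_\alpha)_{\alpha<\kappa}$ be independent copies of it in $V_\kappa$. By Khintchine's inequality,
$$\Big\|\sum c_\alpha\zeta_\alpha\Big\|\le C_\zeta\|c\|_2.\tag{6}$$
So each bounded functional vanishes on all but countably many $\zeta_\alpha$. Consequently, for countable $S$, at most $\sigma(S)<\kappa$ indices satisfy $P_ST\zeta_\alpha\ne0$. By transfinite recursion we obtain $\aleph_1$ indices for which the $T\zeta_\alpha$ are disjoint.

For infinitely many of these, say $\alpha_1,\alpha_2,\dots$, there is a common rational $c$ with $\phi_{T\zeta_{\alpha_k}}(c)>1/2$. By (P1),
$$K^{-1}(n/2)^{1/p}\le\Big\|\sum_{k\le n}\zeta_{\alpha_k}\Big\|\le Kn^{1/p}.$$
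If $p<2$, the lower bound contradicts (6). If $p\ge2$, the upper bound and the central limit theorem give
$$\|\zeta\|_2\,\mathbb P(|\gamma|>1)^{1/p}\le K\lim_n n^{1/p-1/2},$$
where $\gamma$ is a standard Gaussian. This is false for $p>2$. For $p=2$ it is false if $\zeta$ was chosen with $\|\zeta\|_2$ sufficiently large. Normalized truncations of $\operatorname{sgn}(t)|t|^{-1/2}$ on $[-1,1]$ provide such a choice. ∎

### 5.2. Subspaces that are mapped into $L^p$

For each $i\in I$ choose a subspace $G_i\subset W(\mu)$ supported on $\Omega_i$, as follows. If $\Omega_i$ is an atom, let $G_i=\mathbb R1_{\Omega_i}$. Otherwise let $G_i$ be the closed span of $\kappa_i$ independent standard Gaussians on $(\Omega_i,\mu/m_i)$. On $G_i$ the quasi-norm is a multiple of the $L^2$ norm. So $G_i$ is a Hilbert space, of dimension $1$ or $\kappa_i$.

A *transversal* is a family $(f_i)_{i\in I'}$ with $I'\subset I$, $f_i\in G_i$ and $\|f_i\|=1$.

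**Lemma 8.**

*(a) Every uncountable transversal has an uncountable subfamily on which, for finite sums,*
$$\Big\|\sum c_if_i\Big\|\le C_p\|c\|_{\ell^{p,\infty}},\qquad\Big\|\sum_{i\in F}\pm f_i\Big\|\ge(|F|/2)^{1/p}.$$

*(b) Every bounded functional on $W(\mu)$ vanishes on all but countably many $G_i$.*

*(c) If $p\ge2$, then for each $j\in J$ the operator $P_{\{j\}}T$ vanishes on all but countably many $G_i$.*

*Proof.* (a) Pass to an uncountable subfamily in which $m\le m_i\le2m$ for a fixed $m$, and in which either all pieces are atoms or none is. On their normalized pieces, the functions $m_i^{1/p}|f_i|$ then have the law of a single variable $Z$. This variable is constant or the modulus of a Gaussian, and $\|Z\|=1$. For $t>0$,
$$\mu\Big\{\Big|\sum c_if_i\Big|>t\Big\}\le2m\,\mathbb E\big|\{i:|c_i|Z>tm^{1/p}\}\big|\le2t^{-p}\|c\|_{\ell^{p,\infty}}^p\,\mathbb EZ^p .$$
This is the upper estimate. The lower estimate follows from $\mu\{|f_i|>t\}\ge m\,\mathbb P(Z>t(2m)^{1/p})$.

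(b) Otherwise the functional exceeds some $\eta>0$ on an uncountable transversal. By (a), this gives $\eta n\lesssim n^{1/p}$ for all $n$, which is false.

(c) Otherwise $\|Tf_i\|_{L^1(\Delta_j)}>\eta>0$ on an uncountable transversal. Take distinct indices $i_1,i_2,\dots$ in a subfamily given by (a). Averaging over random signs and using Khintchine's inequality in $L^1$, we get
$$\eta\Big(\sum_{k\le n}k^{-2/p}\Big)^{1/2}\lesssim\mathbb E\Big\|\sum_{k\le n}\pm k^{-1/p}Tf_{i_k}\Big\|_{L^1(\Delta_j)}\lesssim1 .$$
The left side is unbounded for $p\ge2$. ∎

**Lemma 9.** *There is no uncountable transversal whose images $Tf_i$ are pairwise disjoint and all lie outside $L^p(\nu)$.*

*Proof.* Suppose there is one, and pass to a subfamily as in Lemma 8(a). Fix $M>(KC_p)^p$. For each $i$ there are a finite list of pairs of positive rationals $(c_l,d_l)$ and disjoint sets $B_{i,l}$ such that
$$|Tf_i|\ge c_l\text{ on }B_{i,l},\qquad\nu(B_{i,l})\ge d_l,\qquad\sum_lc_l^pd_l>M.$$
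Infinitely many indices $i_1,i_2,\dots$ share the same list. The function $\sum_{k\le n}k^{-1/p}Tf_{i_k}$ has quasi-norm at most $KC_p$. Its modulus is at least $c$ on $B_{i_k,l}$ whenever $k\le\min\{n,(c_l/c)^p\}$. Thus, for every $c>0$,
$$c^p\sum_ld_l\min\{n,\lfloor(c_l/c)^p\rfloor\}\le(KC_p)^p.$$
Letting $n\to\infty$ and then $c\to0$ gives $M\le(KC_p)^p$, a contradiction. ∎

**Lemma 10.** *There are an infinite cardinal $\sigma<h_\nu$, equal to $\aleph_0$ if $p\ge2$, a set $I^*\subset I$, and closed subspaces $H_i\subset G_i$ $(i\in I^*)$ with the following properties:*

* *$\dim H_i=\dim G_i$ and $T(H_i)\subset L^p(\nu)$ for $i\in I^*$;*
* *$|I\setminus I^*|\le\sigma$, and only countably many $i\notin I^*$ have $\kappa_i>\sigma$.*

*Proof.* Choose a maximal transversal $(f_i)_{i\in I'}$ whose images are pairwise disjoint and lie outside $L^p$. By Lemma 9, $I'$ is countable. So these images are supported on a countable set $S$ of pieces. Put
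$$H_i=G_i\cap\ker P_ST,\qquad I^*=\{i\notin I':\dim H_i=\dim G_i\}.$$
By maximality, $T(H_i)\subset L^p$ for $i\notin I'$.

If $p\ge2$, Lemma 8(c) shows that $H_i=G_i$ for all but countably many $i$.

If $p<2$, take $\sigma=\sigma(S)$. Then $\ker P_ST$ is the common kernel of at most $\sigma$ functionals. By Lemma 8(b), $H_i=G_i$ for all but at most $\sigma$ indices. Also, for every $i$, the orthogonal complement of $H_i$ in $G_i$ has dimension at most $\sigma$. Hence $\dim H_i=\kappa_i$ whenever $\kappa_i>\sigma$. ∎

Fix these $\sigma$, $I^*$ and $H_i$, and put $\varepsilon=1/(8p')$. The next lemma says that deleting a set of pieces from the target affects only a correspondingly small number of the $H_i$.

**Lemma 11.** *Let $S\subset J$. For all but at most $|S|+\aleph_0$ indices $i\in I^*$,*
$$\|P_{J\setminus S}Tf\|\ge\varepsilon\|f\|\qquad\text{for all }f\in H_i.$$

*Proof.* Put $\lambda=|S|+\aleph_0$. If the assertion fails, there is a transversal of size $\lambda^+$ with $f_i\in H_i$ and $\|P_{J\setminus S}Tf_i\|<\varepsilon$. If $p\ge2$, Lemma 8(c) gives an index with $P_STf_i=0$. This contradicts $\|Tf_i\|\ge1$.

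Let $p<2$. Since $Tf_i\in L^p$, we can write $Tf_i=u_i+w_i$, where $\|w_i\|_p<\varepsilon$, $|u_i|\le|Tf_i|$, and $u_i$ is bounded and supported on a finite set $F_i$ of pieces. By the $\Delta$-system lemma, we may pass to $\lambda^+$ indices such that $|u_i|\le M$ for a common $M$, and $F_i\cap F_{i'}=F$ for a fixed $F$ and all $i\ne i'$.

The sets $F_i\setminus F$ are disjoint. After discarding at most $\lambda$ indices, they all miss $S$. The functions $v_i=u_i-P_Fu_i$ are then disjoint, and $\|v_i\|\le\|P_{J\setminus S}Tf_i\|<\varepsilon$.

Take $n$ indices from a subfamily given by Lemma 8(a), and average over random signs. Since $p<2$,
$$\mathbb E\Big\|\sum\pm P_Fu_i\Big\|_p\le M'\sqrt n,\qquad\mathbb E\Big\|\sum\pm w_i\Big\|_p\le\Big(\sum\|w_i\|_p^p\Big)^{1/p}\le\varepsilon n^{1/p},$$
where $M'=M(\sum_{j\in F}\nu(\Delta_j))^{1/p}$. By (P1), $\|\sum\pm v_i\|\le\varepsilon n^{1/p}$. Hence
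$$(n/2)^{1/p}\le\mathbb E\Big\|\sum\pm Tf_i\Big\|\le p'M'\sqrt n+\tfrac14n^{1/p}.$$
This is false for large $n$. ∎

### 5.3. The invariant $b$

**Lemma 12.** *Let $H$ be a Hilbert space of infinite dimension $\kappa$, and let $\omega$ be a measure all of whose pieces have type less than $\kappa$. Then no bounded operator $R:H\to L^p(\omega)$ is bounded below as a map into $W(\omega)$.*

*Proof.* Suppose that $\|Rx\|\ge\eta\|x\|_H$ for all $x$, where $\eta>0$. For a finite set $F$ of pieces, $\ker P_FR$ is the common kernel of fewer than $\kappa$ functionals, so it is infinite-dimensional. We can therefore choose orthonormal vectors $x_n$ and finite sets $\emptyset=F_0\subset F_1\subset\cdots$ with
$$P_{F_{n-1}}Rx_n=0,\qquad\|Rx_n-P_{F_n}Rx_n\|_p<2^{-n}\eta/(2p').$$
The functions $g_n=P_{F_n}Rx_n$ are disjoint. For a finite sum $g=\sum c_ng_n$ we have
$$\|g\|\ge\frac{\eta}{2p'}\|c\|_2,\qquad\|g\|_p\le(\|R\|+\eta)\|c\|_2.$$
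Thus the $g_n$ are nonzero, and $\|\cdot\|$ is equivalent to $\|\cdot\|_p$ on their span. It is well known that this cannot happen for a disjoint sequence; we include a proof.

Renormalize so that $\|g_n\|_p=1$. For $l\in\mathbb Z$ put $\psi_g(l)=2^l\omega\{|g|^p>2^l\}$. Then
$$\|g\|^p\le2\sup_l\psi_g(l),\qquad\sum_l\psi_g(l)\le2\|g\|_p^p.$$
Passing to a subsequence, assume that $\psi_{g_n}\to\psi$ pointwise. Then $\psi\in\ell_1(\mathbb Z)$. Choose successive sets $D_k\subset\mathbb N$ with $|D_k|=2^k$ such that
$$\psi_{g_n}(l+k)\le\psi(l+k)+1/k\qquad(n\in D_k,\ |l|\le k).$$
Put $z_k=2^{-k/p}\sum_{n\in D_k}g_n$. Then $\|z_k\|_p=1$, and for each fixed $l$,
$$\psi_{z_k}(l)=2^{-k}\sum_{n\in D_k}\psi_{g_n}(l+k)\longrightarrow0 .$$
Each $\psi_{z_k}$ is summable and bounded by $1$. So there is a subsequence $(z_{k_r})$ for which the finite sets $\{l:\psi_{z_{k_r}}(l)>2^{-r}\}$ are disjoint. Then $\sum_r\psi_{z_{k_r}}\le2$. Consequently $\|\sum_{r\le n}z_{k_r}\|^p\le4$, whereas $\|\sum_{r\le n}z_{k_r}\|_p^p=n$. This is a contradiction. ∎

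**Proof of (2) and (3).** Given an infinite cardinal $\kappa$, let $S=\{j:\tau_j\ge\kappa\}$. Suppose that $i\in I^*$ and $\kappa_i\ge\kappa$. The operator $P_{J\setminus S}T:H_i\to L^p$ is bounded, by the closed graph theorem. By Lemma 12 it is not bounded below into weak $L^p$. Lemma 11 therefore gives
$$|\{i\in I^*:\kappa_i\ge\kappa\}|\le|S|+\aleph_0=b_\nu(\kappa).$$
The bounds on $I\setminus I^*$ in Lemma 10 now yield (2) and (3). ∎

### 5.4. The invariant $a$

This step follows the lacunary-scale argument of [L2, §5].

**Lemma 13.** *There is $C\ge1$ such that, for every $t\in2^{\mathbb Z}$, at most $a_\nu(Ct)$ indices $i\in I^*$ correspond to atoms of mass $t$.*

*Proof.* For an atom write $e_i=m_i^{-1/p}1_{\Omega_i}$. Suppose that the assertion fails. Given $C$, choose $t$ witnessing the failure, and apply Lemma 11 to
$$S=\{j:\tau_j>0\text{ or }\nu(\Delta_j)\le Ct\}.$$
We obtain uncountably many atoms $\Omega_i$ of mass $t$ with $\|P_{J\setminus S}Te_i\|\ge\varepsilon$. For each of them, a suitable level set $B_i$ of $|P_{J\setminus S}Te_i|$ is a union of atoms of $\nu$ and satisfies
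$$Ct<\nu(B_i)<\infty,\qquad|Te_i|>\tfrac\varepsilon2\,\nu(B_i)^{-1/p}\ \text{ on }B_i .$$
For uncountably many of these $i$, the number $\nu(B_i)$ lies in the same interval $(s/2,s]$ with $s\in2^{\mathbb Z}$. Note that $s/t>C$.

Repeating this with larger and larger $C$, we obtain $s_k,t_k\in2^{\mathbb Z}$ and uncountable sets $I_k$ of atoms of mass $t_k$ with two properties. First, the ratios $r_k=s_k/t_k$ satisfy $r_{k+1}\ge2r_k$. Second, for $i\in I_k$ we have $|Te_i|>\frac\varepsilon2s_k^{-1/p}$ on a union of atoms whose total measure exceeds $s_k/2$.

Fix $n$ and let $L=\max_{k\le n}s_k$. Each $Te_i$ is nonzero on only countably many atoms of $\nu$. By Lemma 8(b), each atom of $\nu$ lies in the support of only countably many $Te_i$. So we can choose disjoint sets $F_k\subset I_k$ $(k\le n)$ with $|F_k|=L/s_k$, such that no two of the functions $Te_i$, $i\in\bigcup_kF_k$, are nonzero on the same atom. Put
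$$x=\sum_{k\le n}s_k^{1/p}\sum_{i\in F_k}e_i .$$
This function takes the value $r_k^{1/p}$ on a set of measure $L/r_k$. Hence
$$\|x\|^p\le\max_k r_k\sum_{l\ge k}L/r_l\le2L.$$
On the other hand, $|Tx|>\varepsilon/2$ on a set of measure at least $nL/2$. Therefore $(\varepsilon/2)^pn/2\le2K^p$ for every $n$, which is absurd. ∎

Sum the bound of Lemma 13 over the countably many dyadic masses not exceeding $t$. Adding the nonatomic pieces and the pieces outside $I^*$, and using (2), we get
$$a_\mu(t)\le a_\nu(Ct)+b_\mu(\aleph_0)+\sigma\le a_\nu(Ct)+b_\nu(\aleph_0)+\sigma=a_\nu(Ct)+\sigma .$$
This is (1). Together with Lemma 7, (2) and (3), it proves (i)⇒(iii). Since (ii)⇒(i) is trivial, **Theorem B is proved.** ∎

## 6. Proof of Theorem A

Let $\mu$ and $\nu$ be nondegenerate. Suppose that $L^{p,\infty}(\mu)\simeq L^{q,\infty}(\nu)$. Lemma 2 and Proposition 4 force $p=q$. Theorem B then gives $\mu\le_p\nu$ and $\nu\le_p\mu$.

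Conversely, suppose that these two relations hold, and put $X=W(\mu)$ and $Y=W(\nu)$. By Theorem B, $X\prec Y$ and $Y\prec X$. Both spaces are isomorphic to their squares, by Lemma 2. Pełczyński's decomposition method gives $X\simeq X\oplus Y\simeq Y$.

Conditions (1)–(3) remain true when $C$ or $\sigma$ is increased. So the same $C$ and $\sigma$ can be used in both relations, and their conjunction is exactly the condition stated in Theorem A.

Finally, $L^{p,\infty}(\mu)$ contains a complemented copy of $\ell^{p,\infty}$, so it is infinite-dimensional. For any $r>p$, the space $\ell_\infty$ is isomorphic to the weak $L^r$ space of a degenerate measure. By Proposition 4, $\ell^{p,\infty}\not\prec\ell_\infty$, and so $L^{p,\infty}(\mu)\not\simeq\ell_\infty$. ∎
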